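# Green matrices for time-fractional systems with rough coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the Green matrix of the Cauchy problem for systems $\partial_t^\alpha u=A(t,x,D)u+f$, $0<\alpha<1$, of any order $m\ge2$, with coefficients that are Dini continuous in $x$. We bound its derivatives up to order $m$ pointwise. Strongly parabolic systems may be merely measurable in $t$. For leading coefficients uniformly continuous in $t$, we find a necessary and sufficient condition on the symbol for these bounds. We also prove uniqueness under a sharp growth condition of Täcklind type.

## 1. Introduction and results

Fix $0<\alpha<1$, an integer $m\ge2$ and $T<\infty$. Put $\theta=\alpha/m$ and $D=-i\nabla_x$. Let $I^a$ be convolution on $(0,t)$ with $\varphi_a(t)=t^{a-1}/\Gamma(a)$. Consider
$$A=A(t,x,D)=\sum_{|\gamma|\le m}a_\gamma(t,x)D^\gamma\qquad\text{on }[0,T]\times\mathbb R^n,$$
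with complex $N\times N$ coefficients and principal symbol $A_0(t,x,\xi)$. We write the Caputo problem $\partial_t^\alpha u=Au+f$, $u(0)=u_0$, as
$$u=u_0+I^\alpha(Au+f).\tag{1}$$

### Previous results

The most general Green matrix theorem for (1) that I know is Kochubei's [K2]. It assumes that the coefficients are independent of $t$ and Hölder continuous, and that the system is strongly parabolic, so $m$ is even. It gives uniqueness among solutions with bounded Hölder continuous derivatives up to order $m$.

The scalar second-order construction is due to Eidelman and Kochubei [EK]. Two-sided bounds for scalar equations were proved in [JK, CKKW]. These kernel estimates also concern operators independent of $t$.

For scalar second-order equations with coefficients measurable in $t$, Dong and Kim [DK] proved $L_p$ estimates, and Choi and Ryu [CR] recently proved partial Schauder estimates. Both avoid fundamental solutions for such coefficients. Choi and Ryu point out the difficulty of obtaining a representation formula even when the coefficients depend only on $t$.

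Uniqueness in Tikhonov-type classes is known for particular scalar equations [K1, Ka, Ps]. The paper [Ps] also constructs the kernel of a constant-coefficient equation of odd order.

### Hypotheses

A *Dini modulus* is a concave nondecreasing function $\omega$ with $\omega(0)=0$ and $\Omega(r):=\int_0^r\omega(s)\,ds/s<\infty$. We always assume:

**(D)** The $a_\gamma$ are Borel, $|a_\gamma|\le\Lambda$, and $|a_\gamma(t,x)-a_\gamma(t,y)|\le\omega(|x-y|)$ for a Dini modulus $\omega$.

Let $\Sigma=\{z:|\arg z|\le\alpha\pi/2\}\cup\{0\}$. We use one of two parabolicity conditions, with some $\delta>0$.

**(S)** $\operatorname{Re}\langle A_0(t,x,\xi)z,z\rangle\le-\delta|\xi|^m|z|^2$ for $\xi\in\mathbb R^n$, $z\in\mathbb C^N$. No regularity in $t$ is assumed.

**(P)** The leading coefficients are uniformly continuous in $(t,x)$, and for $|\xi|=1$ the eigenvalues of $A_0(t,x,\xi)$ have distance at least $\delta$ from $\Sigma$.

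The sector $\Sigma$ is the one in Matignon's stability criterion for fractional ordinary differential systems [M].

### Majorants

Let $\pi_r(x)=c_nr(r^2+|x|^2)^{-(n+1)/2}$ be the Poisson kernel. Define
$$\rho(\tau,x)=\Big(\frac{|x|}{\tau^\theta}\Big)^{\frac1{1-\theta}},\qquad Q_k(\tau,x)=\int_0^{\tau^\theta}r^{k-1}\pi_r(x)\,dr,$$
$$\Phi_k=\tau^{-1-\alpha}Q_{m+k},\qquad \Psi_k=\tau^{-\alpha}Q_k .$$
For $|x|\ge\tau^\theta$ we have $Q_k\le C\tau^{\theta(k-n)}$. For $|x|\le\tau^\theta$,
$$Q_k\asymp\begin{cases}|x|^{k-n},&0\le k<n,\\ \log(2\tau^\theta/|x|),&k=n,\\ \tau^{\theta(k-n)},&k>n.\end{cases}$$
Throughout, $\tau=t-s$, and $H\prec F$ means
$$|H(t,s,x,y)|\le C\,F(\tau,x-y)\,e^{-c\rho(\tau,x-y)}$$
for some $C,c>0$. If $H$ has no variable $s$ or $y$, that variable is taken to be $0$.

### Results

**Theorem 1.** Assume (D), and either (S) or (P). There is a matrix kernel $Y(t,s,x,y)$, defined for $0\le s<t\le T$ and $x\ne y$, such that $Y$ and
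$$Z(t,x,y)=\int_0^tY(t,s,x,y)\varphi_{1-\alpha}(s)\,ds$$
have the following properties.

**(a)** For $|\beta|\le m$, the derivatives $D_x^\beta Y$ and $D_x^\beta Z$ exist and are jointly continuous for $x\ne y$. Those of $Y(t,s,\cdot,y)$ are also its distributional derivatives on $\mathbb R^n$. Moreover,
$$D_x^\beta Y\prec\Phi_{m-|\beta|},\qquad D_x^\beta Z\prec\Psi_{m-|\beta|}.\tag{2}$$
If $Y^w(t,s,x-y)$ and $Z^w(t,x-y)$ denote the kernels of $A^w=A(t,w,D)$, then
$$D_x^\beta(Y-Y^y)\prec\Omega(\tau^\theta)\Phi_{m-|\beta|},\qquad D_x^\beta(Z-Z^y)\prec\Omega(t^\theta)\Psi_{m-|\beta|}.\tag{3}$$
If $\omega(r)=Cr^\nu$ with $0<\nu\le1$, then also $D_x^\beta(Z-Z^y)\prec\Psi_{m-|\beta|+\nu}$.

**(b)** Let $1<p<\infty$ and $g\in L^p(0,T;L^2)$. Then
$$Gg(t,x)=\int_0^t\!\!\int Y(t,s,x,y)g(s,y)\,dy\,ds$$
is the unique $v\in L^p(0,T;H^m)$ with $v=I^\alpha(Av+g)$. It satisfies $\|v\|_{L^pH^m}\le C_p\|g\|_{L^pL^2}$.

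**(c)** Let $u_0,f$ be Borel and, on each ball, Dini continuous in $x$ uniformly in $t$. Suppose that $|u_0(x)|+|f(t,x)|=O(e^{c\rho(T,x)/2})$, with $c$ as in (2). Then
$$u(t,x)=\int Z(t,x,y)u_0(y)\,dy+Gf(t,x)$$
has $x$-derivatives up to order $m$ that are continuous on $(0,T]\times\mathbb R^n$. It satisfies (1) at every point, and $u=O(e^{c\rho(T,x)})$. As $t\to0$, we have $u\to u_0$ and $t^\alpha D^\beta u\to0$ locally uniformly, for $|\beta|\le m$.

The constants in (a) depend only on $n,N,m,\alpha,T,\Lambda,\delta,\omega$ and, under (P), on the modulus of continuity in $t$. The constant in (b) depends in addition on $p$.

Applying $\partial_tI^{1-\alpha}$ to $u-u_0$ shows that in (c) the Caputo equation holds for every $x$ and almost every $t$. It holds for every $t>0$ if $f$ and the coefficients are continuous in $t$.

**Theorem 2 (necessity of (P)).** Assume (D), with leading coefficients uniformly continuous in $(t,x)$. Suppose that a kernel $Y$ and its distributional $x$-derivatives of order $m$ satisfy (2). Suppose also that $v=G(\partial_t^\alpha v-Av)$ for all $v\in C_c^\infty((0,T)\times\mathbb R^n)$. Then (P) holds.

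**Theorem 3 (uniqueness class).** Let $h:[0,\infty)\to[1,\infty)$ be nondecreasing. Consider solutions of $u=I^\alpha Au$ that, for some $p>1$, belong to $L^p(0,T;H^m(B_R))$ for all $R$, and that satisfy $|u(t,x)|\le Ce^{|x|h(|x|)}$.

**(a)** Under the hypotheses of Theorem 1, every such solution vanishes if
$$\int_0^\infty h(r)^{1-m/\alpha}\,dr=\infty.\tag{4}$$

**(b)** If (4) fails, every constant-coefficient system $A=A_0(D)$ satisfying (P) has a nonzero smooth solution of this kind.

### What is new

To my knowledge, the following points are new.

1. The Green matrix is constructed for coefficients measurable in $t$. The pointwise bounds are new even for $\partial_t^\alpha u=a_{ij}(t)\partial_i\partial_ju$.
2. Hölder continuity is weakened to a single Dini condition, including for the derivatives of top order.
3. Strong parabolicity is replaced by the necessary and sufficient condition (P). This admits uniformly Petrovskii parabolic systems, $i\Delta$, and $a(t,x)\partial_x^3$ with $a\ge\delta$. It also admits $-e^{i\vartheta}\Delta$ with $\alpha\pi/2<\vartheta<\pi/2$, which is ill-posed for $\alpha=1$ and so cannot be reached by subordination to a semigroup.
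4. The bound for $Y$ is sharper than in [K2]. For example, if $n+|\beta|>2m$, it gains the factor $|x-y|^m/\tau^\alpha$ near the diagonal. For $A=\Delta$ and $\beta=0$, (2) matches the two-sided bounds of [JK, CKKW], up to the constants $C,c$.
5. Uniqueness holds under the sharp condition (4), the fractional analogue of Täcklind's criterion [T]. In particular it holds for growth $\exp(C|x|^{m/(m-\alpha)})$.

I do not extend three further statements of [K2]: the bounds for $\partial_tZ$, the Hölder continuity of $D^mu$, and the absence of the logarithm in the bound for $D^{m-1}Z$ when $n=1$.

The proof begins with an estimate for a nonautonomous fractional ordinary differential system. Levi's parametrix, frozen at the source point, then gives $Y$ and its derivatives of order less than $m$. For order $m$, we commute the solution operator with $t$ and freeze the coefficients at the observation point.

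## 2. The ordinary differential system

For a bounded Borel matrix function $B(t)$, let $R_B(t,s)$ be the kernel of $\sum_{j\ge0}I^\alpha(BI^\alpha)^j$. This operator gives the unique integrable solution of $v=I^\alpha(Bv+g)$.

The $j$-th kernel is continuous for $s<t$ and bounded by $\|B\|_\infty^j\varphi_{(j+1)\alpha}(\tau)$. Hence $R_B$ is continuous for $s<t$, is $O(\tau^{\alpha-1})$, and depends holomorphically on $B\in L^\infty$. The resolvent identity is
$$R_{B'}(t,s)=R_B(t,s)+\int_s^tR_{B'}(t,r)(B'-B)(r)R_B(r,s)\,dr.\tag{5}$$
For constant $B$, we have $R_B=\tau^{\alpha-1}E_{\alpha,\alpha}(\tau^\alpha B)$.

We use two classical facts about the Mittag-Leffler function [GKMR]. First, $E_{\alpha,\alpha}(-r)\ge0$ for $r\ge0$. Second,
$$|E_{\alpha,\alpha}(z)|\le C_\varepsilon(1+|z|)^{-2}\qquad\text{if }\ \alpha\pi/2+\varepsilon\le|\arg z|\le\pi.\tag{6}$$

Put $b_\lambda(\tau)=\tau^{\alpha-1}(1+\lambda\tau^\alpha)^{-2}$. This function decreases, and $b_\lambda(\tau/2)\le Cb_\lambda(\tau)$. For $\lambda,\mu\ge0$,
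$$\int_0^\infty e^{-\mu\tau}b_\lambda\,d\tau\le\frac C{\lambda+\mu^\alpha},\qquad (e^{-\mu\cdot}b_\lambda)*b_\lambda\le\frac{C\,b_\lambda}{\lambda+\mu^\alpha}.\tag{7}$$
The first bound follows by dropping either $e^{-\mu\tau}$ or $(1+\lambda\tau^\alpha)^{-2}$. For the second, split the convolution at $\tau/2$. Each half is at most $b_\lambda(\tau/2)$ times the first integral.

Let $R^w(t,s,\zeta)$ be $R_B$ for $B(t)=A(t,w,\zeta)$. It is entire in $\zeta\in\mathbb C^n$.

**Lemma 1.** There is $\varepsilon_0>0$ such that, whenever $\xi\in\mathbb R^n$, $\kappa\ge1$ and $|\zeta-\xi|\le\varepsilon_0|\xi|+\kappa$,
$$|R^w(t,s,\zeta)|\le C\,b_{|\xi|^m}(\tau)\exp(C\tau\kappa^{1/\theta}).$$
The difference $R^w-R^{w'}$ satisfies the same bound with an extra factor $\omega(|w-w'|)$.

*Proof.* Let $\lambda=|\xi|^m$ and $B(t)=A_0(t,w,\xi)$, so that $|B|\le\Lambda_1\lambda$ for a constant $\Lambda_1\ge\delta$. We first prove
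$$|R_B(t,s)|\le Cb_\lambda(\tau).\tag{8}$$
This is clear for $\lambda=0$, so let $\lambda>0$.

*Case (S).* With $\mu=\Lambda_1^2\lambda/\delta$,
$$|(B+\mu)z|^2\le(\mu^2-2\mu\delta\lambda+\Lambda_1^2\lambda^2)|z|^2\le(\mu-\delta\lambda/2)^2|z|^2.$$
By (5), $R_B=\sum_jR_{-\mu}\big((B+\mu)R_{-\mu}\big)^j$, where products are compositions of kernels. The kernel $R_{-\mu}$ is scalar and nonnegative. So the series is dominated by the one with $B+\mu$ replaced by $\mu-\delta\lambda/2$. That series sums to $R_{-\delta\lambda/2}$, and (6) gives (8). (Comparison with a scalar relaxation equation is also used in [VZ, CR].)

*Case (P).* Fix $s$, and take the boundary of the union of the discs of radius $\delta/2$ about the eigenvalues of $B(s)/\lambda$. This contour is uniformly bounded, has bounded length, and has distance at least $\delta/2$ from $\Sigma$. The resolvent of $B(s)/\lambda$ is uniformly bounded on it by Cramer's rule. Cauchy's formula and (6) therefore give (8) for the constant matrix $B(s)$.

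Given $\varepsilon>0$, uniform continuity provides $\mu$, independent of $w,\xi$, with
$$|B(r)-B(s)|\le\varepsilon\lambda e^{\mu(r-s)}\qquad(r\ge s).$$
The number $X=\sup_{s<t}e^{-\mu\tau}|R_B(t,s)|/b_\lambda(\tau)$ is finite. Apply (5) with the constant matrix $B(s)$ in place of $B$ and with $B(\cdot)$ in place of $B'$. Then (7) gives $X\le C+C\varepsilon X$. Taking $\varepsilon$ small proves (8).

*Perturbation.* Let $B'=A(\cdot,w,\zeta)$. Then $|B'-B|\le C\varepsilon_0\lambda+C_{\varepsilon_0}\kappa^m$. Put $\mu=(M\kappa^m)^{1/\alpha}$ and $X'=\sup e^{-\mu\tau}|R_{B'}|/b_\lambda$. By (5), (7) and (8),
$$X'\le C+C\,\frac{\varepsilon_0\lambda+C_{\varepsilon_0}\kappa^m}{\lambda+M\kappa^m}\,X'.$$
Choosing $\varepsilon_0$ small and then $M$ large gives $X'\le C$.

Finally, (5) bounds $|R^w-R^{w'}|$ by
$$C\omega(|w-w'|)(\lambda+\kappa^m)\,e^{2\mu\tau}\big((e^{-\mu\cdot}b_\lambda)*b_\lambda\big)(\tau),$$
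and (7) completes the proof. ∎

## 3. Calculus of majorants

From now on, $*$, $*_t$ and $\star$ denote convolution in $x$, in time, and in both variables. Kernels vanish for $t\le s$. A product of kernels means the kernel of the composed operator.

The function $\rho$ is convex and homogeneous of degree one in $(\tau,x)$, hence subadditive. It also decreases in $\tau$. Consequently $H_1\prec F_1$ and $H_2\prec F_2$ imply
$$H_1H_2\prec F_1\star F_2,\qquad I^aH_1\prec\varphi_a*_tF_1,$$
with no loss in $c$. By concavity, $\omega(|x|)\le(1+|x|/\tau^\theta)\omega(\tau^\theta)$, so
$$\omega(|x|)e^{-c\rho}\le C\omega(\tau^\theta)e^{-c\rho/2}.\tag{9}$$

The function $Q_k$ increases in $\tau$. It satisfies $Q_k\le\tau^{\theta(k-j)}Q_j$ for $j\le k$, and $\int Q_k\,dx=\tau^{\theta k}/k$ for $k>0$. In particular,
$$\Theta:=\omega(\tau^\theta)\Phi_0$$
is integrable on $(0,T)\times\mathbb R^n$, as are $\Phi_k$ and $\Psi_k$ for $k\ge1$.

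We have $\pi_r*\pi_{r'}=\pi_{r+r'}$ and $\pi_{2r}\le2\pi_r$. Using $r+r'$ as an integration variable, we obtain for $j,k\ge1$ and $\sigma\le\tau$
$$Q_j(\tau)*Q_k(\tau)\le CQ_{j+k}(\tau),\qquad Q_j(\sigma)*Q_k(\tau)\le C\sigma^{\theta j}Q_k(\tau).\tag{10}$$
For $k\ge0$ and $0\le\nu\le1$, Fubini's theorem and the comparison between the $Q_k$ give
$$\int_0^\tau\sigma^{\theta\nu}\Phi_k(\sigma)\,d\sigma\le CQ_{k+\nu}(\tau),\qquad\tau^{\theta\nu}\Phi_k(\tau)\le\tau^{-1}Q_{k+\nu}(\tau).\tag{11}$$

**Lemma 2.**

(i) $\varphi_{1-\alpha}*_t(\tau^{\theta\nu}\Phi_k)\le C\Psi_{k+\nu}$ for $k\ge0$ and $0\le\nu\le1$.

(ii) $\Phi_j\star\Psi_k\le C\Psi_{j+k}$ for $j,k\ge1$.

(iii) Let $F=\Psi_m$, or $F=\Phi_k$ with $k\ge1$. Let $H\prec F$ and $K\prec\Theta$. Then $HK^j$ and $K^jH$ are $\prec2^{-j}F$, uniformly in $j$. Their sums over $j\ge1$ are $\prec\Omega(\tau^\theta)F$.

*Proof.* Split each time integral at $\tau/2$. For arguments in $[\tau/2,\tau]$, each majorant is at most a constant times its value at $\tau$.

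Part (i) then follows from (11). In (ii), (11) bounds both halves by $C\tau^{-\alpha}Q_j(\tau)*Q_k(\tau)$, and (10) applies.

For (iii), set $\epsilon_\mu(\tau)=\int_0^\tau e^{-\mu\sigma}\omega(\sigma^\theta)\,d\sigma/\sigma$. We claim that
$$(e^{-\mu\cdot}\Theta)\star F\le C\epsilon_\mu(\tau)F\qquad(\mu\ge0).\tag{12}$$
Let $\sigma$ be the time argument of $\Theta$. The half $\sigma\le\tau/2$ is covered by the second bound in (10). The other half is at most
$$Ce^{-\mu\tau/2}\,\Theta(\tau)*\int_0^\tau F(\sigma)\,d\sigma\le Ce^{-\mu\tau/2}\omega(\tau^\theta)F(\tau).$$
For $F=\Phi_k$, this uses (11) and the first bound in (10). For $F=\Psi_m$, it uses $\int_0^\tau F\le C\tau F(\tau)$ and the second bound in (10). Integrating over $[\tau/4,\tau/2]$ shows that $e^{-\mu\tau/2}\omega(\tau^\theta)\le C\epsilon_\mu(\tau)$. This proves (12).

It follows that $\Theta\star(e^{\mu\cdot}F)\le C\epsilon_\mu(T)e^{\mu\tau}F$. Since $\epsilon_\mu(T)\to0$ as $\mu\to\infty$, iteration with one large $\mu$ gives the geometric bound. A further application of (12), with $\mu=0$, gives the factor $\Omega(\tau^\theta)$. ∎

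We also need a continuity principle.

**Lemma 3.** Suppose $|H_i|\le F_i(t-s,x-y)$ for $0\le i\le j$, where each $F_i$ is integrable and is bounded on $\{|x|\ge d\}$ for every $d>0$. Fix a point $(t,s,x,y)$ with $x\ne y$. Suppose that the integrand defining $H_0\cdots H_j$ is continuous at this point for almost every value of the integration variables. Then $H_0\cdots H_j$ is continuous there.

*Proof.* Near the point, at least one of the $j+1$ spatial increments exceeds a fixed $d>0$. So the integrand is bounded by $C\sum_i\prod_{l\ne i}F_l$, evaluated at the increments. As a function of the $j$ intermediate points, each product is a translate of a fixed integrable function by a bounded vector. Vitali's convergence theorem applies. ∎

## 4. Kernels with coefficients frozen in space

Define $Y^w(t,s,\cdot)$ as the inverse Fourier transform of $R^w(t,s,\cdot)$. Derivatives of $Y^w$ never act on the parameter $w$.

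**Lemma 4.** For $|\beta|\le m+1$, the distribution $D^\beta Y^w(t,s,\cdot)$ is an integrable function. It is continuous in $(w,t,s,x)$ for $s<t$, $x\ne0$, and
$$D^\beta Y^w\prec\Phi_{m-|\beta|},\qquad D^\beta(Y^w-Y^{w'})\prec\omega(|w-w'|)\Phi_{m-|\beta|}.$$

*Proof.* Put $\ell=\tau^\theta$. For $\eta\in\mathbb R^n$, let $q(\xi)=(\xi+i\eta)^\beta R^w(t,s,\xi+i\eta)$. By Lemma 1, $R^w$ is bounded when $\operatorname{Im}\zeta$ is bounded. Shifting the contour against a test function shows that the inverse transform of $q$ is $e^{\eta\cdot x}D^\beta Y^w$.

Apply Cauchy's estimates on the complex ball of radius $\varepsilon_0|\xi|+\ell^{-1}$ about $\xi+i\eta$, using Lemma 1 with $\kappa=1+|\eta|+\ell^{-1}$. Powers of $1+\ell|\eta|$ can be absorbed in the exponential, so
$$|\partial_\xi^\gamma q|\le C_\gamma\,\tau^{-1-\alpha}(\ell^{-1}+|\xi|)^{|\beta|-2m-|\gamma|}\,e^{C(\ell|\eta|)^{1/\theta}}.\tag{13}$$

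Decompose $q$ smoothly into pieces on which $\ell^{-1}+|\xi|\asymp1/r_j$, where $r_j=2^{-j}\ell$ and $j\ge0$. Integrating by parts up to $n+1$ times bounds the inverse transform of the $j$-th piece by
$$C\tau^{-1-\alpha}r_j^{2m-|\beta|}\pi_{r_j}(x)\,e^{C(\ell|\eta|)^{1/\theta}}.$$
Since $2m-|\beta|\ge1$, the sum converges in $L^1$. It also converges locally uniformly for $s<t$, $x\ne0$, which proves continuity. Summing gives
$$|D^\beta Y^w|\le C\Phi_{m-|\beta|}\exp\big(-\eta\cdot x+C(\ell|\eta|)^{1/\theta}\big).$$
Take $\eta$ in the direction of $x$, with $\ell|\eta|=\varepsilon\rho^\theta$. The exponent becomes $(-\varepsilon+C\varepsilon^{1/\theta})\rho$, which is at most $-c\rho$ for small $\varepsilon$. The same proof applies to $R^w-R^{w'}$. ∎

Let $J_\varepsilon$, $0<\varepsilon\le1$, be a standard mollifier in $x$ supported in $B_\varepsilon$.

**Lemma 5.** Let $\omega_1$ be a Dini modulus and $|\beta|\le m$. There are functions $e_\varepsilon\to0$ in $L^1((0,T)\times\mathbb R^n)$ such that, for all $w,t,s$ and almost all $x$,
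$$\omega_1(|x|)\,\big|(J_\varepsilon-1)D^\beta Y^w(t,s,x)\big|\le e_\varepsilon(\tau,x).$$

*Proof.* Let $F_k=e^{-c\rho}\Phi_k$ and $\ell=\tau^\theta$. By (9) and subadditivity of $\omega_1$, for $|z|\le\varepsilon$ and $-1\le k\le m$,
$$\int\omega_1(|x|)F_k(\tau,x-z)\,dx\le C\tau^{-1}\ell^k\omega_1(\max(\ell,|z|)).$$
If $\ell\ge\varepsilon$, the gradient bound of Lemma 4 controls $|(J_\varepsilon-1)D^\beta Y^w|$ by $C\varepsilon$ times a fixed average of such translates of $F_{-1}$.

If $\ell<\varepsilon$, use $|D^\beta Y^w|\le CF_0$. Putting the derivatives on the mollifier controls $|J_\varepsilon D^\beta Y^w|$ by $C\varepsilon^{-m}$ times a fixed average of translates of $F_m$.

These bounds define $e_\varepsilon$, and
$$\|e_\varepsilon\|_1\le C\int_0^{T^\theta}\min(1,\varepsilon/\ell)\,\omega_1(\ell)\frac{d\ell}\ell+C\omega_1(\varepsilon)\longrightarrow0.\qquad∎$$

## 5. Proof of Theorem 1

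Write $\mathcal X=L^p(0,T;L^2)$. For $v\in L^pH^m$, write $Lv=g$ if $v=I^\alpha(Av+g)$, and define $L^w$ in the same way from $A^w$. By Fourier transformation, $L^wv=g$ implies
$$v(t)=\int_0^tY^w(t,s)*g(s)\,ds.\tag{14}$$

By Young's inequality, a kernel with an integrable convolution majorant acts boundedly on $\mathcal X$. If $K\prec\Theta$, then $\sum_jK^j$ converges in operator norm, because $e^{-\mu t}Ke^{\mu t}$ has norm at most $C\epsilon_\mu(T)$.

### Step 1. An a priori estimate

We show that $Lv=g$ implies
$$\|v\|_{L^pH^m}\le C\|g\|_{\mathcal X}.\tag{15}$$
Let $\mathcal M$ be the Hardy–Littlewood maximal operator in $t$. If $L^wv=g$, then Lemma 1, (7) and the monotonicity of $b_\lambda$ give
$$(\mu^\alpha+|\xi|^m)\,e^{-\mu t}|\hat v(t,\xi)|\le C\,\mathcal M\big(e^{-\mu\cdot}|\hat g(\cdot,\xi)|\big)(t).$$

Take a smooth lattice partition of unity $\chi_k$, with $\chi_k$ supported in a ball $B_d(w_k)$ and with overlap bounded independently of $d$. If $Lv=g$, then
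$$L^{w_k}(\chi_kv)=\chi_kg+\chi_k(A-A^{w_k})v-[A^{w_k},\chi_k]v.$$
The operator $\mathcal M$ is bounded on $L^p(\mathbb R;L^2)$ for $1<p<\infty$ (Fefferman–Stein [FS]). Use this with $L^2$ taken in the variables $(k,\xi)$. With $\|v\|_j=\|e^{-\mu t}v\|_{L^pH^j}$ and $\mu\ge1$, we obtain
$$\|v\|_m+\mu^\alpha\|v\|_0\le C\|g\|_0+C\omega(d)\|v\|_m+C_d\|v\|_{m-1}.$$
Choose $d$ small, interpolate the last norm, and choose $\mu$ large. This proves (15).

### Step 2. Construction of $Y$ and derivatives of order less than $m$

Define
$$P(t,s,x,y)=Y^y(t,s,x-y),$$
$$K(t,s,x,y)=\sum_\gamma\big(a_\gamma(t,x)-a_\gamma(t,y)\big)D^\gamma Y^y(t,s,x-y).$$
By Lemma 4 and (9), $K\prec\Theta$. Let $K^\varepsilon$ be $K$ with $Y^y$ replaced by $J_\varepsilon Y^y$. By Lemma 5, $K^\varepsilon\to K$ in operator norm on $\mathcal X$.

The identity $R_B=I^\alpha+I^\alpha BR_B$ and Fubini's theorem give, for $\psi\in\mathcal X$,
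$$L(J_\varepsilon P\psi)=J_\varepsilon\psi-K^\varepsilon\psi.$$
By (15), $J_\varepsilon P\psi$ converges in $L^pH^m$. Hence $P\psi\in L^pH^m$ and $LP\psi=\psi-K\psi$. Therefore $G=\sum_{j\ge0}PK^j$ inverts $L$.

Define $Y$ as the corresponding sum of kernels. Lemma 2(iii) shows that it converges, which proves (b). The same lemma allows termwise distributional differentiation for $|\beta|<m$, and gives
$$D_x^\beta Y\prec\Phi_{m-|\beta|},\qquad D_x^\beta(Y-Y^y)\prec\Omega(\tau^\theta)\Phi_{m-|\beta|}\qquad(|\beta|<m).\tag{16}$$
In $(D_x^\beta P)K^j$, the explicit coefficient differences are evaluated only at the intermediate times. Thus Lemma 3 applies even though the coefficients are only measurable in $t$. The series converge locally uniformly for $x\ne y$, so the kernels in (16) are continuous there.

### Step 3. A closed equation for all derivatives

Now freeze at the observation point. Put
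$$\tilde P_\beta(t,s,x,z)=(D^\beta Y^x)(t,s,x-z),$$
$$\tilde K_{\beta\gamma}(t,s,x,z)=(D^\beta Y^x)(t,s,x-z)\big(a_\gamma(s,z)-a_\gamma(s,x)\big).$$
The block kernel $\tilde K=(\tilde K_{\beta\gamma})_{|\beta|,|\gamma|\le m}$ satisfies $\tilde K\prec\Theta$. A superscript $\varepsilon$ again means that $Y^w$ is replaced by $J_\varepsilon Y^w$.

Let $v=Gg$. Then $L^wv=g+(A-A^w)v$, so (14) holds with this right-hand side. Outside one null set of times, it holds for a countable dense set of $w$, and $I^\alpha(\|g\|_{L^2}+\|v\|_{H^m})(t)$ is finite. At such times it holds for every $w$, by continuity in $w$.

Apply $J_\varepsilon D^\beta$, evaluate at $x$, and take $w=x$. This gives
$$J_\varepsilon D^\beta v=\tilde P_\beta^\varepsilon g+\sum_\gamma\tilde K^\varepsilon_{\beta\gamma}D^\gamma v.$$
By Lemma 5, the limit $\Pi_\beta g=\lim_{\varepsilon\to0}\tilde P^\varepsilon_\beta g$ exists in $\mathcal X$. The vector $U=(D^\beta v)_{|\beta|\le m}$ then satisfies $U=\Pi g+\tilde KU$. Hence
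$$(D^\beta Gg)_{|\beta|\le m}=\sum_{j\ge0}\tilde K^j\,\Pi g.\tag{17}$$

Write $\beta=\beta'+\beta''$, with $\beta''=0$ if $|\beta|<m$ and $|\beta''|=1$ if $|\beta|=m$. Both parts have order less than $m$. If $D^{\beta''}g\in\mathcal X$, then $\tilde P^\varepsilon_\beta g=\tilde P_{\beta'}J_\varepsilon D^{\beta''}g$, and so
$$\Pi_\beta g=\tilde P_{\beta'}D^{\beta''}g.\tag{18}$$

### Step 4. Derivatives of order $m$

The expected majorant $\Phi_0$ is not integrable in time, so we estimate $(t-s)Y$ instead. Let $t$ also denote multiplication by the time variable.

We have $tI^\alpha-I^\alpha t=\alpha I^{1+\alpha}$. Thus $Lv=g$ implies $L(tv)=tg+\alpha I^{1-\alpha}v$, which means
$$tG-Gt=\alpha\,G\,I^{1-\alpha}G.\tag{19}$$
The left side has kernel $\tau Y$. Apply (17) and (18) with $\alpha I^{1-\alpha}Gg$ in place of $g$. The operators $D^\beta(tG-Gt)$ are then given by the components $V_\beta$ of the kernel
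$$V=\sum_{j\ge0}\tilde K^jH,\qquad H_\beta=\alpha\,\tilde P_{\beta'}\,\big(I^{1-\alpha}D_x^{\beta''}Y\big).$$
By (16) and Lemma 2(i),(ii),
$$H_\beta\prec\Phi_{m-|\beta'|}\star\Psi_{m-|\beta''|}\le C\Psi_{2m-|\beta|}\le C\Psi_m.$$
Lemma 2(iii) now gives
$$V\prec\Psi_m,\qquad V-H\prec\Omega(\tau^\theta)\Psi_m.\tag{20}$$

The kernel $I^{1-\alpha}D_x^{\beta''}Y$ is continuous for $x\ne y$, by dominated convergence. In $\tilde K^jH$, the coefficient differences again occur only at intermediate times. So Lemma 3 shows that $V$ is continuous for $x\ne y$.

We have shown that $D_x^\beta(\tau Y)=V_\beta$ as distributions in all variables. By continuity, the derivatives are classical for $x\ne y$. The pairings of both sides with a test function of $x$ are continuous in $(t,s,y)$ for $s<t$, by Vitali's theorem. Hence the distributional identity also holds for each fixed $(t,s,y)$. Since $\Psi_m=\tau\Phi_0$, this proves (2) for $Y$.

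For (3), let $|\beta|=m$. The same argument applied to $A^w$, for which $\tilde K=0$, gives
$$\tau D^\beta Y^w=\alpha\,(D^{\beta'}Y^w)\big(I^{1-\alpha}D^{\beta''}Y^w\big).$$
Take $w=y$ and subtract this from $H_\beta$. By Lemma 4, changing the first factor costs $\omega(|x-y|)$. By (16), changing the second costs $\Omega(\tau^\theta)$. Using (9) and $\omega\le\Omega$, we get
$$H_\beta-\tau D^\beta Y^y\prec\Omega(\tau^\theta)\Psi_m.$$
Together with (20), this proves (3) for $Y$.

The derivatives of $Y$ are bounded on $|x-y|\ge d>0$. So we may differentiate the integral defining $Z$, and the derivatives are continuous for $x\ne y$. All the bounds for $Z$ follow from Lemma 2(i). This proves (a).

### Step 5. Classical solutions

Let $g=f+\varphi_{1-\alpha}(t)u_0$. Then $u=Gg$, and (1) reads $u=I^\alpha(Au+g)$. The growth bound follows from (2) and $\rho(T,y)\le2\rho(T,x)+2\rho(T,x-y)$.

Fix a ball $B$ and a function $\chi\in C_c^\infty$ equal to $1$ near $\bar B$. Split $g=g_1+g_2$ with $g_1=\chi g$, and take $1<p<1/\alpha$.

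*The near part.* We have $g_1\in\mathcal X$ and $|g_1|\le Ct^{-\alpha}$. Also $|g_1(t,x)-g_1(t,z)|\le t^{-\alpha}\omega_1(|x-z|)$ for some Dini modulus $\omega_1$.

For $\beta\ne0$, the kernel $J_\varepsilon D^\beta Y^w$ has spatial integral zero. Lemma 5 therefore gives
$$\Pi_\beta g_1(t,x)=\int_0^t\!\!\int\tilde P_\beta(t,s,x,z)\big(g_1(s,z)-g_1(s,x)\big)\,dz\,ds.$$
Also $\Pi_0g_1=\tilde P_0g_1$ is bounded. Splitting at $t/2$, as in (12), shows that
$$\int_0^te^{-\mu\sigma}\frac{\omega(\sigma^\theta)}\sigma(t-\sigma)^{-\alpha}\,d\sigma\le C\epsilon_\mu(t)\,t^{-\alpha},$$
and the same holds for $\omega_1$. Use this first with $\omega_1$ and $\mu=0$, and then repeatedly with $\omega$ and one large $\mu$. We obtain
$$|\tilde K^j\Pi g_1|\le C2^{-j}t^{-\alpha}\Big(t^\alpha+\int_0^{t^\theta}\omega_1(r)\frac{dr}r\Big).$$

Each of these functions, and $Gg_1$ itself, is continuous for $t>0$. Indeed, for $(t,x)$ near $(t_0,x_0)$, the integrand is bounded on $s\ge t_0/2$ by translates of an integrable function. On $s<t_0/2$ it is bounded by $Cs^{-\alpha}Q_m(T,x-z)$. So Vitali's theorem applies.

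By (17), the derivatives $D^\beta Gg_1$, $|\beta|\le m$, are continuous for $t>0$ and uniformly $o(t^{-\alpha})$ as $t\to0$. The equation for $Gg_1$ holds almost everywhere by (b), and hence everywhere by continuity.

*The far part.* For $x\in B$ and $y\in\operatorname{supp}(1-\chi)$, (2) gives $|D_x^\beta Y|\le Ce^{-3c\rho(T,x-y)/4}$. So $Gg_2$ has bounded continuous derivatives up to order $m$ on $(0,T]\times B$. There it is the uniform limit, with these derivatives, of $G(1_{B_R}g_2)$ as $R\to\infty$. By (b), it satisfies the homogeneous equation on $B$.

Adding the two parts proves (1). Since $Au+f=o(t^{-\alpha})$ uniformly on $B$, (1) gives $u\to u_0$ uniformly on $B$. ∎

**Remark.** For the inhomogeneous Littlewood–Paley blocks $\Delta_j$, estimate (13) gives $\|\Delta_jY^w(t,s)\|_{L^1}\le Cb_{2^{jm}}(\tau)$. Hence, for coefficients independent of $x$,
$$\|Gg(t)\|_{B^{m+\nu}_{\infty,\infty}}\le C\,\mathcal M\big(\|g\|_{B^\nu_{\infty,\infty}}\big)(t).$$
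For such coefficients, the weighted maximal theorem then yields the estimate of [CR] from the fundamental solution, and extends it to systems. Whether such a derivation is possible was left open there.

## 6. Proof of Theorem 2

Fix $|\xi|=1$, $\zeta\in\mathbb C$ with $\operatorname{Re}\zeta>0$, and $\psi\in C_c^\infty((0,T)\times\mathbb R^n;\mathbb C^N)$. Choose $\beta$ with $|\beta|=m$ and $|\xi^\beta|\ge n^{-m/2}$. For large $\kappa$, put
$$v=e^{\kappa^{1/\theta}\zeta t+i\kappa\xi\cdot x}\psi,\qquad g=\partial_t^\alpha v-Av,\qquad\mu=\kappa^{1/\theta}\operatorname{Re}\zeta.$$
Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2((0,T)\times\mathbb R^n,e^{-2\mu t}dt\,dx)$. Then $\|v\|=\|\psi\|_2$.

Conjugation by the exponential turns $\kappa^{-m}\partial_t^\alpha$ into the Fourier multiplier $(\zeta+\kappa^{-1/\theta}\partial_t)^\alpha$. So, as $\kappa\to\infty$,
$$\kappa^{-m}\|g\|\to\|(\zeta^\alpha-A_0(\cdot,\cdot,\xi))\psi\|_2,$$
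$$\kappa^{-m}\|D^\beta v\|\to|\xi^\beta|\,\|\psi\|_2,\qquad\kappa^{-m}\langle D^\beta v,v\rangle\to\xi^\beta\|\psi\|_2^2.$$

Split $v=Gg=v_1+v_2$ according to whether $\tau<\kappa^{-1/\theta}$ or $\tau\ge\kappa^{-1/\theta}$. By (2) and Young's inequality,
$$\|v_1\|\le C\kappa^{-m}\|g\|,\qquad\|D^\beta v_2\|\le C\|g\|\int_1^\infty e^{-r\operatorname{Re}\zeta}\,\frac{dr}r.$$
Insert these bounds in $\langle D^\beta v,v\rangle=\langle v_1,D^\beta v\rangle+\langle D^\beta v_2,v\rangle$, divide by $\kappa^m$, and let $\kappa\to\infty$. The result is
$$\|\psi\|_2\le C\Big(1+\log_+\frac1{\operatorname{Re}\zeta}\Big)\|(\zeta^\alpha-A_0(\cdot,\cdot,\xi))\psi\|_2.$$
Concentrating $\psi$ at a point shows that every eigenvalue $\lambda$ of $A_0(t,x,\xi)$ satisfies
$$|\zeta^\alpha-\lambda|\ge \frac{c}{1+\log_+(1/\operatorname{Re}\zeta)}.$$

Every point of $\Sigma$ has the form $\zeta_0^\alpha$ with $\operatorname{Re}\zeta_0\ge0$. For $0<\varepsilon<1$ we have $|(\zeta_0+\varepsilon)^\alpha-\zeta_0^\alpha|\le\varepsilon^\alpha$. Therefore
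$$\operatorname{dist}(\lambda,\Sigma)\ge\frac c{1+\log(1/\varepsilon)}-\varepsilon^\alpha.$$
The right side is positive for a sufficiently small fixed $\varepsilon$. ∎

**Remark.** The spectral condition alone gives no uniform estimates for coefficients measurable in $t$. Let $B(t)$ alternate on unit intervals between $\begin{pmatrix}1&4\\0&1\end{pmatrix}$ and its transpose, and let $A=B(jt)\Delta$. For $|\xi|=1$, the only eigenvalue of the symbol is $-1$. But the mean of $B$ maps $z=(1,-1)$ to $-z$.

By the Arzelà–Ascoli theorem, the solutions of $v=I^\alpha(-|\xi|^2B(jt)v+z)$ converge, as $j\to\infty$, to the solution of $v=I^\alpha(|\xi|^2v+z)$. Its norm is unbounded as $|\xi|\to\infty$. By Plancherel's theorem, the estimate in Theorem 1(b) with $p=2$ cannot hold uniformly in $j$.

## 7. Proof of Theorem 3

### Part (a)

We may assume $p<\infty$. Let $M(t,R)=\|u\|_{L^p(0,t;H^m(B_R))}$, with $M(t,R)=0$ for $t\le0$. For any spatial cutoff $\chi$, Theorem 1(b) gives
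$$\chi u=-G\big([A,\chi]u\big).\tag{21}$$

*Growth of the derivatives.* Let $1\le R\le r<r'\le R+1$, and take a cutoff between $B_r$ and $B_{r'}$. Estimate (15) and interpolation on $B_{r'}$ give
$$M(T,r)\le\tfrac12M(T,r')+C(r'-r)^{-m^2}\|u\|_{L^p(0,T;L^2(B_{R+1}))}.$$
Iterate along $r_j=R+1-q^j$, where $0<q<1$ and $q^{-m^2}<2$. This yields $M(T,R)\le C\|u\|_{L^p(0,T;L^2(B_{R+1}))}$. Consequently
$$M(T,2R)\le Ce^{4Rh(3R)}\qquad(R\ge1).\tag{22}$$

*Propagation.* Now take $\chi=1$ on $B_{3R/2}$, supported in $B_{2R}$, with derivatives bounded uniformly in $R\ge1$. For $x\in B_R$, only points with $|x-y|\ge R/2$ contribute to (21). For every $d>0$,
$$\int_0^{\min(d,T)}\!\!\int_{|x|\ge R/2}\Phi_0\,e^{-c\rho}\,dx\,d\tau\le Ce^{-c_1\rho(d,R)}.$$
Split (21) into the parts $\tau>d$ and $\tau\le d$. By (2) and Young's inequality,
$$M(t,R)\le Ce^{-c_1\rho(T,R)}M(t-d,2R)+Ce^{-c_1\rho(d,R)}M(T,2R).$$

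Choose $d=d(R)$ so that $c_1\rho(d,R)=5Rh(3R)$. Explicitly,
$$d(R)=c_2R\,h(3R)^{1-1/\theta}.$$
By (22), for all large $R$ and all $t\le T$,
$$M(t,R)\le M(t-d(R),2R)+Ce^{-R}.$$
Condition (4) and the monotonicity of $h$ give $\sum_kd(2^kR)=\infty$. So after finitely many iterations the time argument is negative, and
$$M(T,R)\le C\sum_{k\ge0}e^{-2^kR}.$$
Letting $R\to\infty$ gives $u=0$.

### Part (b)

Choose $z\ne0$ with $A_0(e_1)z=\lambda z$. By (P), $\lambda\ne0$, so we can choose $a\in\mathbb C$ with $a^m\lambda=1$. Put $b=2(|a|+1)$ and $q(r)=(h(r)/b)^{1/\theta}$. For $\operatorname{Re}\zeta>0$, define
$$F(\zeta)=\exp\Big(-b\int_0^\infty\big[(\zeta+q(r))^\theta-q(r)^\theta\big]\,dr\Big).$$
The integrand is bounded by $|\zeta|q(r)^{\theta-1}$, which is integrable because (4) fails. So $F$ is holomorphic and has no zeros.

The integrand has nonnegative real part, since $\operatorname{Re}w^\theta\ge(\operatorname{Re}w)^\theta$ when $\operatorname{Re}w>0$. Also $\operatorname{Re}(\zeta+q)^\theta\ge|\zeta|^\theta/2$, since $\theta<1/2$. Keeping only the integral over $(0,R)$, we obtain for every $R>0$
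$$|F(\zeta)|\le\exp\big(-(|a|+1)R|\zeta|^\theta+Rh(R)\big).$$

Set
$$u(t,x)=\frac z{2\pi i}\int_{\operatorname{Re}\zeta=1}e^{\zeta t+ia\zeta^\theta x_1}F(\zeta)\,d\zeta.$$
Taking $R=\max(1,|x|)$ bounds the integrand, throughout $\operatorname{Re}\zeta>0$, by
$$C\exp\big(t\operatorname{Re}\zeta-|\zeta|^\theta+|x|h(|x|)\big).$$
Hence $u$ is smooth and has the required growth on bounded time intervals. Moving the contour to the right shows that $u=0$ for $t\le0$.

The operator $A_0(D)$ multiplies the integrand by $\zeta^\alpha$, while $I^\alpha$ multiplies Laplace transforms by $\zeta^{-\alpha}$. Thus $u=I^\alpha A_0(D)u$.

Finally, $u\not\equiv0$ because $F\not\equiv0$. Translate time so that the support of $u$ begins at $t=0$. The result is a nonzero solution on $(0,T)\times\mathbb R^n$. ∎
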